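\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newenvironment{restated}[1]
  {\par\medskip\noindent\textbf{#1.} \itshape}{\par}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Al}{\mathtt{Alph}}
\newcommand{\hd}{\mathtt{head}}
\newcommand{\tl}{\mathtt{tail}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trans}[1]{\xrightarrow{#1}}

\begin{document}
\title{Separability of Regular Languages by Subsequences,\\
  Read from Left to Right}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Why is separability by piecewise testable languages decidable in
  polynomial time for nondeterministic automata? We give a short proof of
  this theorem that takes two words with the same short subsequences and
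  reads them once from left to right. It uses nothing beyond the
  pigeonhole principle. It also shows that subsequences of length
  $n|\Sigma|^2+2n^2$ suffice to separate two automata with $n$ states,
  whenever subsequences of any bounded length do.
\end{abstract}

\section{Introduction}

A simple way to explain how two languages differ is to say which
subsequences their words do and do not contain. Explanations of this kind
are the piecewise testable languages, and the search for one is the
following problem:
\begin{quote}
  Two nondeterministic automata $\A$ and $\B$ are given. Is some
  piecewise testable language a superset of $L(\A)$ and disjoint from
  $L(\B)$?
\end{quote}
Czerwi\'nski, Martens, and Masopust~\cite{CMM}, motivated by XML schemas
and by approximate query answering, proved that the answer is negative
exactly when the automata are \emph{synchronizable}, and that this can be
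tested in time polynomial in the automata and the alphabet. Place, van
Rooijen, and Zeitoun~\cite{PRZ,RZ} obtained the same result independently.

Testing synchronizability is easy, and so is showing that it rules out a
separator. The difficulty is to find a synchronization when no separator
exists. We build one greedily. If two words with the same short
subsequences begin with the same letter, both automata read that letter.
If they do not, we show that both words begin with a long stretch over one
and the same subalphabet, and both automata loop on it. Our contributions
are as follows.

\smallskip\noindent (1)
We prove the characterization of separability by synchronizability
\cite[Theorem~11]{CMM} from scratch (Section~\ref{sec:char}). The hard
direction consists of three short lemmas about a single pair of finite
words. It needs no well-quasi-orders, no sequences of words, and no normal
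forms or factorization theorems. The polynomial time bound
\cite[Theorem~12]{CMM} follows (Section~\ref{sec:test}).

\smallskip\noindent (2)
With no extra work, the proof bounds the length of the subsequences that a
separator has to inspect by $n|\Sigma|^2+2n^2$. The bound in~\cite{PRZ} is
exponential in the number $n$ of states and doubly exponential in the
alphabet size $|\Sigma|$. We know of no earlier polynomial bound.

\smallskip\noindent (3)
The proof in~\cite{CMM} passes through a characterization by infinite
zigzags, which holds for arbitrary languages. We do not use it, but for
completeness Section~\ref{sec:zigzag} derives it by a known short argument.

\smallskip
The problem has received several other treatments. Almeida and
Zeitoun~\cite{AZ} solved it by profinite methods, in time exponential in
$|\Sigma|$. It is also a special case of results on full
trios~\cite{CMRZZ}, on ideals of well-quasi-orders~\cite{GS}, and on
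concatenation hierarchies~\cite{PZ}, and it is PTIME-complete~\cite{Mas}.
The shortest earlier route that we know is implicit in the bound of Holub,
Masopust, and Thomazo on the length of zigzags~\cite{HMT}. The Appendix
compares it with ours. For a language and its complement, Kl\'ima and
Pol\'ak~\cite{KP} bound the length of the relevant subsequences by the
depth of the minimal DFA.

Some of our ingredients are borrowed. The definition of synchronizability,
the pumping argument for the easy direction, the largest common loop
alphabet, and the algorithm are those of~\cite{CMM,PRZ}. The congruence
$\sim_k$ is due to Simon~\cite{Simon}. The idea of asking which letters can
be prefixed to a word without changing its class, and of finding such a
letter where two congruent words first differ, comes from the proof of
Simon's theorem; see Sakarovitch and Simon~\cite{SS}. Our part is the
pigeonhole argument that turns this into one loop alphabet for both
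automata (Lemma~\ref{lem:mismatch}) and the termination argument
(Lemma~\ref{lem:progress}).

\section{Preliminaries and Definitions}

We fix a nonempty finite alphabet $\Sigma$ and write $\Al(w)$ for the set
of letters of a word $w$. We write $z\preceq w$ if $z$ is a
\emph{subsequence} of $w$, that is, if $z$ results from $w$ by deleting
letters. The following is immediate:
\begin{equation}\label{eq:first}
  \text{if $z\preceq w$, and $w$ begins with $a$ but $z$ does not, then
  $az\preceq w$.}
\end{equation}
For $\Delta\subseteq\Sigma$, let $\hd_\Delta(w)$ be the longest prefix of
$w$ in $\Delta^*$, and let $\tl_\Delta(w)$ be the rest of $w$. The latter
is empty or begins with a letter outside $\Delta$.

An \emph{NFA} has a finite set of states, an initial state, a set of
accepting states, and transitions labeled by letters. By $p\trans{w}p'$ we
mean that some path from $p$ to $p'$ is labeled $w$. If $p'$ is accepting,
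then $w$ is \emph{accepted from} $p$. A \emph{cycle} is any closed path,
possibly empty, and its \emph{alphabet} is that of its label. Throughout,
$\A$ and $\B$ are NFAs over $\Sigma$ with at most $n$ states each.

\subsection{Separability of Languages}

Let $u\sim_k v$ mean that $u$ and $v$ have the same subsequences of length
at most $k$. This equivalence has finite index. It is compatible with
concatenation, because a subsequence of $xy$ is a subsequence of $x$
followed by one of $y$. A union of $\sim_k$-classes is called
\emph{$k$-piecewise testable}, and a language is \emph{piecewise testable}
if it is $k$-piecewise testable for some $k$. Equivalently, it is a finite
boolean combination of languages
$\Sigma^*a_1\Sigma^*\cdots\Sigma^*a_\ell\Sigma^*$.

A language \emph{separates} $K$ and $L$ if it contains one of them and is
disjoint from the other. So a $k$-piecewise testable separator exists if
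and only if no $u\in K$ and $v\in L$ satisfy $u\sim_k v$. In that case the
union of the classes that meet $K$ is one.

\subsection{Synchronizability of Automata}

Two states $p,p'$ of an NFA are \emph{$\Delta$-connected} if
$p\trans{x}r\trans{y}r\trans{z}p'$ for a state $r$ and words
$x,y,z\in\Delta^*$ with $\Al(y)=\Delta$. A \emph{pair} $(p,q)$ consists of
a state $p$ of $\A$ and a state $q$ of $\B$. It is \emph{initial} or
\emph{accepting} if both states are. There are two kinds of \emph{steps}
from $(p,q)$ to $(p',q')$:
\begin{itemize}
\item a \emph{letter step}, with \emph{alphabet} $\{a\}$, if
  $p\trans{a}p'$ and $q\trans{a}q'$;
\item a \emph{cycle step}, with \emph{alphabet} $\Delta$, if $p,p'$ are
  $\Delta$-connected in $\A$ and $q,q'$ are $\Delta$-connected in $\B$.
\end{itemize}
Reachability between pairs refers to sequences of zero or more steps. The
automata are \emph{synchronizable} if an accepting pair is reachable from
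the initial pair.

Call $\Delta$ a \emph{loop alphabet} of $V=(p,q)$ if each of $p$ and $q$
lies on a cycle with alphabet exactly $\Delta$. The empty set is one, and
since cycles can be concatenated, so is the union of two loop alphabets.
Hence $V$ has a largest loop alphabet, denoted $\Gamma(V)$.

\section{A Characterization of Separability}\label{sec:char}

This section is devoted to the following theorem. All proofs are given in
full in the Appendix.

\begin{theorem}\label{thm:char}
  Let $N=n|\Sigma|^2+2n^2$. The following are equivalent.
  \begin{enumerate}[(1)]
  \item Some piecewise testable language separates $L(\A)$ and $L(\B)$.
  \item Some $N$-piecewise testable language separates $L(\A)$ and $L(\B)$.
  \item The automata $\A$ and $\B$ are not synchronizable.
  \end{enumerate}
\end{theorem}

The implication (1)~$\Rightarrow$~(3) is a pumping argument. For
(3)~$\Rightarrow$~(2) we take accepted words $u\sim_N v$ and consume them
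from the left. The first lemma says that each bite lowers the index of the
congruence by at most one, however long the bite is.

\begin{lemma}[Cutting]\label{lem:cut}
  Let $u\sim_{k+1}v$.
  \begin{enumerate}[(a)]
  \item If $u=au'$ and $v=av'$ for a letter $a$, then $u'\sim_k v'$.
  \item For every $\Delta\subseteq\Sigma$ we have
    $\tl_\Delta(u)\sim_k\tl_\Delta(v)$.
  \end{enumerate}
\end{lemma}

The second lemma tells us what to consume when the first letters differ.

\begin{lemma}[Mismatch]\label{lem:mismatch}
  Let $m\ge1$, $k\ge m|\Sigma|$, and $u\sim_k v$. If $u$ begins with $a$
  and $v$ does not, then there is an alphabet $\Delta\ni a$ such that every
  word over $\Delta$ of length at most $m$ is a subsequence of both
  $\hd_\Delta(u)$ and $\hd_\Delta(v)$.
\end{lemma}

To find $\Delta$, we look at the set $\Delta_j$ of letters $b$ with
$bu\sim_j u$. These sets shrink as $j$ grows, so they stay constant on some
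long interval. Their value on that interval is $\Delta$.

\begin{example}
  Let $\Sigma=\{a,b,c\}$, $u=(ab)^kc$, and $v=(ba)^kc$, with $k$ large.
  Then $u\sim_k v$. We have $\Delta_0=\Delta_1=\Sigma$ and
  $\Delta_2=\dots=\Delta_k=\{a,b\}$. For $\Delta=\{a,b\}$ the two heads are
  $(ab)^k$ and $(ba)^k$.
\end{example}

It remains to bound the number of bites. We call a pair $(p,q)$
\emph{$k$-linked} if there are words $u\sim_k v$ that are accepted from $p$
and from $q$, respectively. At a pair $V$ we first consume as many letters
of $\Gamma(V)$ as possible. The next bite then contains a letter outside
$\Gamma(V)$, after which we can never return to $V$.

\begin{lemma}[Progress]\label{lem:progress}
  Let $k\ge n|\Sigma|^2$ and let $V$ be $(k+2)$-linked. Then $V$ can reach
  an accepting pair, or a $k$-linked pair from which $V$ is not reachable.
\end{lemma}

There are at most $n^2$ pairs, so the second outcome cannot occur $n^2$
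times in a row. This explains the value of $N$.

\section{Testing Separability by Piecewise Testable Languages}
\label{sec:test}

By Theorem~\ref{thm:char}, separability is a reachability question in a
graph with at most $n^2$ vertices. Its edges can be found without
enumerating subalphabets, because only the alphabets $\Gamma(V)$ matter.

\begin{theorem}\label{thm:ptime}
  Whether some piecewise testable language separates $L(\A)$ and $L(\B)$
  is decidable in time polynomial in $n$ and $|\Sigma|$.
\end{theorem}

\section{Zigzags and Layers}\label{sec:zigzag}

Nothing above depends on this section. Let $\sqsubseteq$ be a
\emph{well-quasi-order} on $\Sigma^*$, that is, a quasi-order in which
every infinite sequence has terms $x_i\sqsubseteq x_j$ with $i<j$. We call
a language \emph{closed} if it is upward closed for $\sqsubseteq$.
Languages $K$ and $L$ are \emph{layer-separable} if there are closed
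languages $S_1,\dots,S_\ell$ whose union contains $K$ or $L$, such that no
\emph{layer} $S_i\setminus\bigcup_{j<i}S_j$ meets both $K$ and $L$. An
\emph{infinite zigzag} is a chain $w_1\sqsubseteq w_2\sqsubseteq\cdots$
that starts in $K\cup L$ and in which each word of $K$ is followed by a
word of $L$, and vice versa.

\begin{theorem}[{\cite[Theorem~3]{CMM}}]\label{thm:zigzag}
  For arbitrary languages $K$ and $L$, the following are equivalent:
  (1)~a finite boolean combination of closed languages separates them;
  (2)~they are layer-separable; (3)~they have no infinite zigzag.
\end{theorem}

Our proof is the alternating elimination described in~\cite{HMT14} for the
subsequence order, and we claim no novelty for it.

\section{Conclusions and Further Questions}

A synchronization can be read off any two accepted words that agree on
their subsequences of polynomial length. How small can this length be made?
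The languages $\{a^{n-2}\}$ and $\{a^{n-1}\}$ need length $n-1$, whereas
our bound is quadratic in $n$. We also do not know whether the dependence
on $|\Sigma|$ is necessary.

\appendix
\section*{Appendix}

\section*{Connection to the Earlier Proofs}

The earlier elementary proofs first decompose whole words or languages and
then show that two decompositions match.
\begin{enumerate}[(1)]
\item In~\cite{CMM}, an infinite zigzag yields mutually embeddable
  sublanguages. Their regular expressions are brought into a normal form in
  several stages, and their loops are then put in bijection.
\item In~\cite{RZ,PRZ}, patterns are extracted from words by factorization
  forests or Ramsey's theorem. They are normalized, and a further argument
  shows that the normalized patterns of congruent words agree.
\item In~\cite{HMT}, a run on the last word of a zigzag is factorized into
  letters and cyclic parts. The factorization is pulled back along each
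  embedding and refined. An exponential weight function shows that in a
  long zigzag two consecutive factorizations match. To get from there to a
  separator one still needs Theorem~\ref{thm:zigzag} and Higman's lemma.
\end{enumerate}
In the proof below there is nothing to match. The alphabet of each step is
determined by the current pair of states or by the common subsequences of
the two words, so it is the same on both sides from the start.

\section*{Proofs of Section~\ref{sec:char}}

\begin{restated}{Lemma~\ref{lem:cut}}
  Let $u\sim_{k+1}v$. (a)~If $u=au'$ and $v=av'$ for a letter $a$, then
  $u'\sim_k v'$. (b)~For every $\Delta\subseteq\Sigma$ we have
  $\tl_\Delta(u)\sim_k\tl_\Delta(v)$.
\end{restated}

\begin{proof}
  Part (a) holds because $z\preceq u'$ if and only if $az\preceq u$, and
  likewise for $v$.

  For (b), let $z\preceq\tl_\Delta(u)$ with $1\le|z|\le k$, and let
  $b\notin\Delta$ be the first letter of $\tl_\Delta(u)$. Put $z'=z$ if $z$
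  begins with $b$, and $z'=bz$ otherwise. By~\eqref{eq:first} we have
  $z'\preceq u$, hence $z'\preceq v$. As $z'$ begins with a letter outside
  $\Delta$, it follows that $z\preceq z'\preceq\tl_\Delta(v)$. The other
  inclusion is symmetric.
\end{proof}

\begin{restated}{Lemma~\ref{lem:mismatch}}
  Let $m\ge1$, $k\ge m|\Sigma|$, and $u\sim_k v$. If $u$ begins with $a$
  and $v$ does not, then there is an alphabet $\Delta\ni a$ such that every
  word over $\Delta$ of length at most $m$ is a subsequence of both
  $\hd_\Delta(u)$ and $\hd_\Delta(v)$.
\end{restated}

\begin{proof}
  For $0\le j\le k$ let
  \[
    \Delta_j=\{b\in\Sigma\mid bz\preceq u
      \text{ for all } z\preceq u \text{ with } |z|<j\}.
  \]
  These sets decrease with $j$. Since $u\sim_k v$, they do not change if we
  replace $u$ by $v$.

  We claim that $a\in\Delta_k$. Let $z\preceq u$ with $|z|<k$. If $z$ does
  not begin with $a$, then $az\preceq u$ by~\eqref{eq:first}. Suppose it
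  does. We have $z\preceq v$, and $v$ begins with some $b\ne a$, so
  $bz\preceq v$ by~\eqref{eq:first}. Hence $bz\preceq u$, and
  \eqref{eq:first} gives $az\preceq abz\preceq u$.

  Thus $\Delta_0\supseteq\Delta_m\supseteq\Delta_{2m}\supseteq\dots
  \supseteq\Delta_{m|\Sigma|}$ are $|\Sigma|+1$ subsets of $\Sigma$ that
  contain $a$. Two consecutive ones coincide, say
  $\Delta_j=\Delta_{j+m}=\Delta$.

  Let $t\in\Delta^*$ with $|t|\le m$. Since $\Delta=\Delta_{j+m}$, we can
  prefix the letters of $t$ one at a time and obtain
  \[
    tz\preceq u\qquad\text{for every $z\preceq u$ with $|z|\le j$.}
  \]
  If $\hd_\Delta(u)=u$, then $z=\eps$ gives $t\preceq\hd_\Delta(u)$.
  Otherwise $u=\hd_\Delta(u)\,b\,u'$ with $b\notin\Delta=\Delta_j$. So some
  $z\preceq u$ with $|z|<j$ satisfies $bz\not\preceq u$, and therefore
  $z\not\preceq u'$. In an embedding of $tz$ into $u$, the word $z$ must
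  then start no later than the displayed $b$. Hence again
  $t\preceq\hd_\Delta(u)$. This paragraph applies verbatim to $v$.
\end{proof}

\begin{restated}{Lemma~\ref{lem:progress}}
  Let $k\ge n|\Sigma|^2$ and let $V$ be $(k+2)$-linked. Then $V$ can reach
  an accepting pair, or a $k$-linked pair from which $V$ is not reachable.
\end{restated}

\begin{proof}
  Let $V=(p,q)$ and $\Gamma=\Gamma(V)$. Fix accepting runs from $p$ and $q$
  on words $u_0\sim_{k+2}v_0$.

  \emph{First step.} Follow the runs along $\hd_\Gamma(u_0)$ and
  $\hd_\Gamma(v_0)$ to a pair $V'$. This is a cycle step, because $p$ and
  $q$ lie on cycles with alphabet $\Gamma$. By Lemma~\ref{lem:cut}(b), the
  remaining words $u=\tl_\Gamma(u_0)$ and $v=\tl_\Gamma(v_0)$ satisfy
  $u\sim_{k+1}v$. If $u$ is empty, then so is $v$, and $V'$ is accepting.
  Otherwise $u$ begins with a letter $a\notin\Gamma$.

  \emph{Second step.} We find a step from $V'$ to a $k$-linked pair $W$
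  such that the alphabet of the step contains $a$. If $v$ also begins with
  $a$, follow both runs along this letter and use Lemma~\ref{lem:cut}(a).
  If not, take $\Delta\ni a$ from Lemma~\ref{lem:mismatch} with
  $m=n|\Sigma|$, and follow the runs along $\hd_\Delta(u)$ and
  $\hd_\Delta(v)$ to a pair $W$. It is $k$-linked by
  Lemma~\ref{lem:cut}(b). To see that this is a cycle step with alphabet
  $\Delta$, let $c$ list each letter of $\Delta$ once. Each of the two
  heads has $c^n$ as a subsequence, so it splits into $n$ factors with
  alphabet exactly $\Delta$. Its run repeats a state among the $n+1$
  boundaries of these factors, which gives a cycle with alphabet $\Delta$.

  \emph{No return.} Every step provides a path in $\A$ and a path in $\B$
  whose labels both have exactly the alphabet of the step. Suppose that $V$
  is reachable from $W$. Concatenating these paths along
  $V\to V'\to W\to\dots\to V$ gives cycles through $p$ and $q$ with the
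  same alphabet, and this alphabet contains $a$. So $a\in\Gamma$, a
  contradiction.
\end{proof}

\begin{restated}{Theorem~\ref{thm:char}}
  For $N=n|\Sigma|^2+2n^2$, the following are equivalent: (1)~some
  piecewise testable language separates $L(\A)$ and $L(\B)$; (2)~some
  $N$-piecewise testable language does; (3)~$\A$ and $\B$ are not
  synchronizable.
\end{restated}

\begin{proof}
  The implication (2)~$\Rightarrow$~(1) is trivial.

  For (1)~$\Rightarrow$~(3), suppose that a sequence of steps leads from
  the initial pair to an accepting one, and let $k$ be arbitrary. In a
  letter step, let both automata read the letter. In a cycle step with
  alphabet $\Delta$, let each automaton traverse its cycle $k$ times. The
  two words read in this step are $\sim_k$-equivalent, since the
  subsequences of length at most $k$ of either are all the words over
  $\Delta$ of length at most $k$. Concatenation gives $u\in L(\A)$ and
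  $v\in L(\B)$ with $u\sim_k v$. So no $k$ admits a separator.

  For (3)~$\Rightarrow$~(2), suppose that (3) holds and (2) fails. Then the
  initial pair $V_0$ is $N$-linked and reaches no accepting pair. Applying
  Lemma~\ref{lem:progress} $n^2$ times gives pairs $V_1,\dots,V_{n^2}$,
  where $V_i$ is $(N-2i)$-linked and reachable from $V_{i-1}$, but
  $V_{i-1}$ is not reachable from $V_i$. Hence $V_0,\dots,V_{n^2}$ are
  distinct. This is impossible, as there are at most $n^2$ pairs.
\end{proof}

\section*{Proofs of Section~\ref{sec:test}}

\begin{restated}{Theorem~\ref{thm:ptime}}
  Whether some piecewise testable language separates $L(\A)$ and $L(\B)$
  is decidable in time polynomial in $n$ and $|\Sigma|$.
\end{restated}

\begin{proof}
  By Theorem~\ref{thm:char}, it suffices to determine which pairs are
  joined by a step. We do this as in~\cite{CMM,PRZ}. Letter steps are read
  off the transitions.

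  We first compute $\Gamma(W)$ for every pair $W=(r,s)$. For
  $\Delta\subseteq\Sigma$, restrict both automata to the transitions with
  labels in $\Delta$. Let $f(\Delta)\subseteq\Delta$ consist of the letters
  that occur both on a cycle through $r$ and on a cycle through $s$. This
  set is computable by graph search. The map $f$ is monotone, and its fixed
  points are exactly the loop alphabets of $W$, since cycles can be
  concatenated. The sequence
  $\Sigma\supseteq f(\Sigma)\supseteq f(f(\Sigma))\supseteq\cdots$
  therefore reaches the largest fixed point $\Gamma(W)$ within $|\Sigma|$
  rounds.

  Now there is a cycle step from $(p,q)$ to $(p',q')$ if and only if, for
  some pair $W=(r,s)$, there are paths over $\Gamma(W)$ from $p$ through
  $r$ to $p'$ and from $q$ through $s$ to $q'$. Indeed, such paths give a
  cycle step with alphabet $\Gamma(W)$. Conversely, in a cycle step with
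  alphabet $\Delta$, the states carrying the two cycles form a pair $W$
  with $\Delta\subseteq\Gamma(W)$. The condition is checked by polynomially
  many graph searches.
\end{proof}

\section*{Proofs of Section~\ref{sec:zigzag}}

\begin{restated}{Theorem~\ref{thm:zigzag}}
  For arbitrary languages $K$ and $L$, the following are equivalent:
  (1)~a finite boolean combination of closed languages separates them;
  (2)~they are layer-separable; (3)~they have no infinite zigzag.
\end{restated}

\begin{proof}
  (2)~$\Rightarrow$~(1). If the layers cover $K$, say, then the union of
  those that meet $K$ is a separator.

  (1)~$\Rightarrow$~(3). Along an ascending chain, membership in a closed
  language is eventually constant, and so is membership in a finite boolean
  combination of such languages. But an infinite zigzag visits both $K$ and
  $L$ infinitely often.

  (3)~$\Rightarrow$~(2). The languages are disjoint, since a common word
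  would give a constant zigzag. Let $D_0=\Sigma^*$. Let $D_{i+1}$ be the
  downward closure of $D_i\cap K$ for even $i$, and of $D_i\cap L$ for odd
  $i$. These sets are downward closed and decreasing. If there were words
  $x_i\in D_i\setminus D_{i+1}$ for infinitely many $i$, then some $i<j$
  would satisfy $x_i\sqsubseteq x_j\in D_{i+1}$, forcing $x_i\in D_{i+1}$.
  So the sequence is constant from some $D_\ell$ on. Every word of $D_\ell$
  lies below a word of $D_\ell\cap K$ and below a word of $D_\ell\cap L$.
  As there is no infinite zigzag, $D_\ell$ is empty. The closed languages
  $S_i=\Sigma^*\setminus D_i$ for $1\le i\le\ell$ thus cover $\Sigma^*$,
  and each layer $D_{i-1}\setminus D_i$ misses $K$ or $L$.
\end{proof}

\end{document}
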